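\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\East}{\mathtt{East}}
\newcommand{\West}{\mathtt{West}}
\newcommand{\North}{\mathtt{North}}
\newcommand{\South}{\mathtt{South}}

\begin{document}

\title{Folding Square Maps in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given an $m\times n$ grid of unit squares with every crease marked mountain or valley, can the paper be folded flat? This is the map folding problem of Edmonds (1997), for which exhaustive search takes time exponential in the area $mn$. We prove that, for $2\le m\le n$, all folded states can be listed in $m^{O(n)}$ time and polynomial space. In particular, a square map with $N$ faces is solved in $2^{O(\sqrt N\log N)}$ time. The bound is optimal for listing: the largest number of folded states of an $m\times n$ map is $m^{\Theta(n)}$. The algorithm extends to polyominoes and to a wider class of upward partitioned $4$-page book embedding problems. On that class, saving more than a logarithmic factor in the exponent would give a corresponding saving for \textsc{3-Sat}.
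\end{abstract}

\section{Introduction}
\label{sec:intro}

\textbf{Book Embeddings.}
A \emph{book embedding}~\cite{BK79} orders the vertices of a graph along a line, the \emph{spine}, and distributes the edges among \emph{pages} so that edges on a common page do not cross. For a directed graph, the embedding is \emph{upward} if every edge points up the spine~\cite{HPT99}. In the \emph{partitioned} problem, the page of each edge is part of the input and only the order is sought. Akitaya, Demaine, Hesterberg, and Liu~\cite{ADHL17} showed that the upward partitioned problem is NP-complete on three pages, and on four pages that are matchings. Da Lozzo, Frati, and Rutter~\cite{DFR26} recently extended the first result to two pages.

\textbf{Map Folding.}
The case of four matchings originates in map folding~\cite{ABD04,DO07}. When a map is folded along all its creases, the faces form a single pile, and each crease lies along one of the four borders of the pile. Edmonds observed that the pile acts as a spine and the borders as pages (see~\cite{ADHL17}).

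Polynomial algorithms are known for maps with one or two rows. Arkin et al.~\cite{ABD04} solve $1\times n$ maps in linear time, and Morgan~\cite{Mor12} solves $2\times n$ maps in $O(n^9)$ time. For general maps, one can test a given order of the faces in linear time~\cite{Nis13}, and the problem becomes easy if only \emph{simple folds} are allowed~\cite{ABD04}. Eppstein~\cite{Epp24} calls the general case a major open problem. His parameterized algorithm for flat folding depends factorially on the number of layers, which here is the number $N=mn$ of faces. Writing each page as a string of parentheses and trying all such strings takes $2^{O(N)}$ time. We know of no earlier bound of the form $2^{O(N^{1-\varepsilon})}$ for square maps.

\textbf{Number of Folded States.}
Mountains and valleys do not determine the order of the layers. A $1\times n$ map can already have exponentially many folded states~\cite{Ueh11,HIP25}. Akitaya, Demaine, and Ku~\cite{ADK24} show that a general crease pattern with $N$ faces on square paper can have $2^{\Omega(N\log N)}$ folded states, even with all mountains and valleys prescribed.

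\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Earlier time & Theorem~\ref{thm:main} & Theorems~\ref{thm:states} and~\ref{thm:hard}\\ \hline
$1\times n$ map & $O(n)$ \cite{ABD04} & & \\ \hline
$2\times n$ map & $O(n^9)$ \cite{Mor12} & & \\ \hline
$m\times n$ map & $2^{O(mn)}$ & {\boldmath$m^{O(n)}$} & {\boldmath\bf $m^{\Omega(n)}$ states}\\ \hline
$n\times n$ map & $2^{O(n^2)}$ & {\boldmath$2^{O(n\log n)}$} & {\boldmath\bf $2^{\Omega(n\log n)}$ states}\\ \hline
Net with $p$ lines & $2^{O(p^2)}$ & {\boldmath$2^{O(p\log p)}$} & {\boldmath\bf encodes $\Omega(p)$ clauses}\\ \hline
\end{tabular}
\medskip
\caption{Bounds for map folding, with $2\le m\le n$. Bold entries are proved here. The earlier exponential bounds are those of exhaustive search.}
\label{tab:results}
\end{table}

\textbf{Our Results.}
We show that the exponent in map folding depends on the perimeter of the paper rather than its area. Once the creases are given, a folded state of an $m\times n$ map with $2\le m\le n$ is determined by $O(n\log m)$ further bits, and it can be recovered from them in polynomial time. So in $m^{O(n)}$ time we can decide foldability, count the folded states, or find the best one under any efficiently computable objective. We also construct maps with $m^{\lfloor n/6\rfloor}$ folded states, so this number of bits is necessary. See Table~\ref{tab:results}.

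The algorithm uses only that rows and columns are paths and that a row meets a column at most once. We call a book embedding instance with these properties a \emph{net}. Nets with $p$ rows and columns, which include polyominoes of perimeter $2p$, are solved in $2^{O(p\log p)}$ time. They can also encode \textsc{3-Sat} formulas with $\Omega(p)$ clauses. The nets in this reduction are not maps, and we do not settle whether map folding is NP-hard. For constant $m$ our bound does not improve on exhaustive search.

Two standard ideas enter the algorithm. One is to group parallel arcs into a few bundles, as is done for curves on surfaces (see~\cite{EN13}). The other is the count of angles around a face from upward planarity~\cite{BDLM94}. The new step is to apply them to the rows and to the columns separately. Each of the two summaries leaves much of the pile undetermined, but together they determine which layers touch.

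Section~\ref{sec:definitions} defines maps and nets. Section~\ref{sec:main} gives the algorithm, and Section~\ref{sec:lower} proves the two lower bounds.

\section{Definitions}
\label{sec:definitions}

An instance of \textsc{Upward Matching-Partitioned $4$-Page Book Embedding} (\textsc{UMPBE}-$4$)~\cite{ADHL17} is a directed graph $G=(V,E)$ whose edges are partitioned into four matchings, the pages $\East$, $\West$, $\North$, and $\South$. Let $N=|V|$. Given a linear ordering $\pi$ of $V$, we write $u<v$ if $u$ comes before, or \emph{below}, $v$. The ordering is \emph{valid} if $u<v$ for every edge $(u,v)$, and no page has edges $(u,v)$ and $(u',v')$ with $u<u'<v<v'$. Thus two edges on one page whose intervals overlap must be nested.

\begin{definition}[Net]
Ignoring directions, a \emph{row} is a connected component of $(V,\East\cup\West)$, and a \emph{column} is a connected component of $(V,\North\cup\South)$. Rows and columns are called \emph{lines}. The instance is a \emph{net} if every line is a path (possibly a single vertex) and every row shares at most one vertex with every column.
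\end{definition}

A net with $p$ lines has $N\le p^2$ vertices.

An \emph{$m\times n$ map} has faces $(x,y)$ with $1\le x\le n$ and $1\le y\le m$, and a mountain or valley crease between every two adjacent faces. Take the faces as vertices and the creases as edges. The edge between $(x,y)$ and $(x+1,y)$ is in $\East$ for odd $x$ and in $\West$ for even $x$. The edge between $(x,y)$ and $(x,y+1)$ is in $\North$ for odd $y$ and in $\South$ for even $y$. If face $(1,1)$ is held fixed, then $(x,y)$ ends front up exactly when $x+y$ is even. Direct each valley away from its front-up face and each mountain toward it. The \emph{folded states} of the map are exactly the valid orderings of this instance~\cite{ADHL17,Nis13}. Every orientation of the grid comes from some choice of mountains and valleys.

An $m\times n$ map is a net with $m$ rows and $n$ columns. The same rules turn any polyomino, with or without holes, into a net whose number of lines is half its perimeter.

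\section{Square Map Folding is Subexponential}
\label{sec:main}

We describe a valid ordering by which surfaces of the paper touch. In a cross section of the pile parallel to the rows, the rows appear as disjoint curves. We cut the two banks of these curves into a few segments, each touching only itself and at most one other segment. We then do the same for the columns. This confines every contact to a set of at most four surfaces, and the creases decide how these four pair up.

\subsection{Bundles}
\label{sec:bundles}

Fix a net with $r$ rows.

\medskip
\noindent\textbf{Tracks and Gaps.}
Every vertex $v$ has two \emph{sides}, a bottom $v^-$ and a top $v^+$. Every edge $(u,v)$ gives two undirected \emph{links}: $u^+v^-$ of weight $+1$, and $u^-v^+$ of weight $-1$. The links of a line form two disjoint paths, each containing exactly one side of every vertex of the line. We call these paths its \emph{tracks}. In a map they are the front and the back of the line, and a link has weight $+1$ if it runs along the inside of its crease.

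For distinct sides $a$ and $b$ on a common track, let $w(a,b)$ be the total weight of the links between them. In a net this track is unique. Note that tracks and weights depend only on the input.

The \emph{gaps} of an ordering $v_1<\dots<v_N$ are the pairs $\{v_i^+,v_{i+1}^-\}$ for $i<N$, together with the \emph{outer gap} $\{v_N^+,v_1^-\}$. They form a perfect matching of the sides, and they determine the ordering up to a cyclic shift.

\begin{definition}[Bundling]\label{def:bundling}
A \emph{segment} is a subpath of a row track, with a direction of traversal. A \emph{bundle} is a sequence of one or two segments; reading them in turn orders its sides. A \emph{row bundling} is a set of bundles in which every side occurs exactly once. It \emph{fits} a valid ordering if the following hold.
\begin{enumerate}
\item[(B1)] The two sides of every gap lie in the same bundle, and no two gaps alternate in the order of a bundle.
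\item[(B2)] If a gap $\{a,b\}$ lies within one segment, then $w(a,b)=1$.
\item[(B3)] If $\{a,b\}$ and $\{a',b'\}$ are distinct gaps with $a,a'$ in one segment and $b,b'$ in another, then $w(a,a')+w(b,b')=0$.
\end{enumerate}
\emph{Column bundlings} are defined in the same way from the column tracks.
\end{definition}

\noindent\textbf{Region Graph.}
Fix a valid ordering. An edge $(u,v)$ \emph{spans} the vertices and gaps that lie strictly between $u$ and $v$ on the spine. No edge spans the outer gap. The edges of one page that span a given vertex or gap are nested, so if there are any, one of them is innermost.

\begin{definition}[Region Graph]\label{def:regions}
Let $X\in\{\East,\West\}$. The \emph{region} of an edge $e\in X$ consists of the gaps whose innermost spanning edge in $X$ is $e$. The \emph{outer region} of $X$ consists of the gaps spanned by no edge of $X$. The region of $e$ is \emph{special} if $e$ is the innermost edge of $X$ spanning some vertex that has no incident edge in $X$. The two outer regions are also special, and all other regions are \emph{ordinary}.

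The \emph{region graph} is the bipartite multigraph whose nodes are the regions of the two pages and whose edges are the gaps. Each gap joins its $\East$ region to its $\West$ region.
\end{definition}

\begin{lemma}\label{lem:regions}
The region graph is connected and has $N$ edges and $N-r+2$ nodes, of which at most $2r+2$ are special. For every ordinary region with $d$ gaps, there is a cycle on the sides that alternates between these gaps and $d$ links of total weight $2-d$. No link lies on two of these cycles.
\end{lemma}

\begin{proof}
The rows are $r$ paths, so $\East\cup\West$ has $N-r$ edges and there are $N-r+2$ regions. There are $2N-2(N-r)=2r$ pairs $(v,X)$ such that $v$ has no edge in $X$. Each pair makes at most one region special, so with the outer regions there are at most $2r+2$ special nodes.

Consider an edge $(u,v)\in X$. The gaps just above $u$ and just below $v$ are both in the region of this edge. The gaps just below $u$ and just above $v$ are spanned by the same edges of $X$, so they also share a region. Hence all gaps that meet a given row track lie in one component of the region graph. An end vertex of a row has no edge on one of the two pages, so the gaps below and above it share a region of that page. Thus the two tracks of a row give the same component. It follows that the gaps below and above any vertex are in one component. Every region contains a gap, so the graph is connected.

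Suppose that the region of $(u,v)\in X$ is ordinary. List from bottom to top the maximal edges $(u_1,v_1),\dots,(u_{d-1},v_{d-1})$ of $X$ nested inside $(u,v)$. Every vertex between $u$ and $v$ is an endpoint of one of them or is spanned by one. So the gaps of the region are
\[
\{u^+,u_1^-\},\ \{v_1^+,u_2^-\},\ \dots,\ \{v_{d-1}^+,v^-\},
\]
or just $\{u^+,v^-\}$ if $d=1$. The $d-1$ links $u_i^-v_i^+$ and the link $u^+v^-$ complete them to a cycle, and have total weight $2-d$. The positive link of an edge $e$ is used only by the region of $e$. The negative link is used only by the region of the innermost edge around $e$ on its page. \qed
\end{proof}

By Lemma~\ref{lem:regions}, the region graph is a tree with only $r-1$ additional edges, however long the rows are. This is what makes a small bundling possible.

\begin{lemma}\label{lem:bundling}
From a valid ordering, one can compute in polynomial time a row bundling that fits it and has at most $30r$ segments. In each of its bundles with two segments, some gap joins the two segments.
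\end{lemma}

\begin{proof}
While the region graph has an ordinary node of degree one, delete that node and its remaining gap. Call the result the \emph{core}. It is connected and contains both outer regions, so its ordinary nodes have degree at least two. Throughout the proof we use that a walk along row links that repeats no link is a segment, because the row tracks are disjoint paths.

\emph{Deleted gaps.} Suppose that the gap $g$ is deleted together with a region $R$ that originally had $d$ gaps. Every other gap $h$ of $R$ was deleted earlier, together with its other end. Define $T_g$ recursively as the set consisting of $R$ and the regions in these sets $T_h$, which are pairwise disjoint. We claim that the sides of $g$ are the ends of a segment $S_g$ of weight $1$, whose links and sides are exactly those on the cycles of the regions in $T_g$. To see this, remove $g$ from the cycle of $R$ and, by induction, replace every other gap $h$ by $S_h$. The resulting walk joins the sides of $g$, repeats no link, and has weight $(2-d)+(d-1)=1$. In particular, the set of sides of $S_g$ is a union of deleted gaps.

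\emph{Chains.} Call a node of the core a \emph{junction} if it is special or has degree at least three in the core. The gaps of the core split into \emph{chains}: paths, possibly closed, that start and end at junctions and have no junction inside. Consider a chain with gaps $g_1,\dots,g_k$, and let $R_i$ be the region between $g_i$ and $g_{i+1}$. It is ordinary, say with $d$ gaps. Remove $g_i$ and $g_{i+1}$ from its cycle, and replace each of the other $d-2$ gaps $h$ by $S_h$. This leaves two walks. Proceeding along the chain, we can write $g_i=\{a_i,b_i\}$ so that they lead from $a_i$ to $a_{i+1}$ and from $b_i$ to $b_{i+1}$. Their weights satisfy
\begin{equation}\label{eq:parallel}
w(a_i,a_{i+1})+w(b_i,b_{i+1})=(2-d)+(d-2)=0.
\end{equation}
Concatenating the walks repeats no link. So we obtain a segment through $a_1,\dots,a_k$ and a segment through $b_k,\dots,b_1$, in these orders, and we make them a bundle. If $k=1$, each segment is a single side. Over all chains, these segments visit the sides of the core gaps and the sides of the substituted segments $S_h$, each exactly once. Hence they are disjoint.

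\emph{Remaining sides.} Remove the segments of all chains from the row tracks, and let each remaining maximal subpath be a bundle by itself. A gap outside the chain bundles lies in $S_h$ for some deleted gap $h$ incident to a junction. This $S_h$ avoids the chain bundles, so it lies within one of the new bundles.

\emph{The bundling fits.} Every deleted gap lies within one segment, and every core gap joins the two segments of its chain. The gaps of a chain are nested in the order of its bundle. A deleted gap $g$ alternates with no other gap, because $S_g$ is a union of gaps. This proves (B1) and the last assertion of the lemma. Property (B2) holds because $S_g$ has weight $1$, and (B3) follows by summing~\eqref{eq:parallel}.

\emph{Size.} Let there be $s$ special nodes, $t$ other junctions, and $q$ chains. Deleting leaves and suppressing nodes of degree two preserves the number of edges minus the number of nodes, so $q-s-t=r-2$ by Lemma~\ref{lem:regions}. Counting degrees gives $2q\ge s+3t$. Hence $t\le s+2r-4$ and $q\le 2s+3r-6<7r$. The chains give $2q$ segments, and removing them from the $2r$ tracks leaves at most $2q+2r$ subpaths. The total is at most $4q+2r\le30r$. \qed
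\end{proof}

By symmetry, Lemma~\ref{lem:bundling} also holds for columns. We now combine the two bundlings.

\begin{lemma}\label{lem:reconstruct}
Given a net, a row bundling, and a column bundling that both fit an unknown valid ordering $\pi$, one can compute the gaps of $\pi$ in polynomial time. The orders within the bundles are not needed.
\end{lemma}

\begin{proof}
Let $Q$ be the set of sides common to one row bundle and one column bundle. These sets partition the sides, and by (B1) each is a union of gaps. In a net, a row segment and a column segment share at most one side. Thus $|Q|\in\{0,2,4\}$. If $|Q|=2$, then $Q$ is a gap.

If $|Q|=4$, then the row bundle has two segments $I,I'$, the column bundle has two segments $J,J'$, and $Q$ consists of
\[
a\in I\cap J,\qquad b\in I\cap J',\qquad c\in I'\cap J,\qquad d\in I'\cap J'.
\]
From the input compute $\rho=w(a,b)+w(c,d)$ and $\kappa=w(a,c)+w(b,d)$. There are three ways to split $Q$ into two gaps. Applying (B2) and (B3) to both bundlings gives the following values.
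\[
\begin{array}{c|c|c}
\text{gaps} & \ \rho\ & \ \kappa\ \\ \hline
\{a,b\},\ \{c,d\}\ & 2 & 0\\
\{a,c\},\ \{b,d\}\ & 0 & 2\\
\{a,d\},\ \{b,c\}\ & 0 & 0
\end{array}
\]
So $(\rho,\kappa)$ identifies the gaps in $Q$. \qed
\end{proof}

\subsection{Final Algorithm}
\label{sec:algorithm}

Fix a deterministic implementation of Lemma~\ref{lem:bundling}, so that every valid ordering has one designated row bundling and one designated column bundling. The \emph{code} of the ordering lists their bundles, giving each segment by its end sides. In a net with $p$ lines, the code has $O(p\log p)$ bits.

For a map this is $O(n\log n)$ bits. The next lemma replaces $\log n$ by $\log m$, by using the row bundling to record which column segments belong together.

\begin{lemma}\label{lem:code}
For an $m\times n$ map with $2\le m\le n$, codes can be taken from a set of size $m^{O(n)}$ that is enumerable in $m^{O(n)}$ time and polynomial space. The code of a valid ordering is computable in polynomial time, and the input to Lemma~\ref{lem:reconstruct} can be recovered from it in polynomial time.
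\end{lemma}

\begin{proof}
Write the row bundling as before. It has $N^{O(m)}=n^{O(m)}$ possible values. This is $m^{O(n)}$, since $n^m=m^m(n/m)^m\le m^n2^n$.

For each column bundle with two segments, choose the lowest gap joining them, counting the outer gap as highest. Record three sets:
\begin{enumerate}
\item the column links that belong to no column segment;
\item the earlier side of each chosen gap, in the order of its \emph{row} bundle;
\item the later side of each chosen gap, in the same order.
\end{enumerate}
The first set determines the column segments. By (B1), the chosen gaps in a row bundle do not alternate. They can therefore be recovered by matching the second and third sets as opening and closing parentheses. This determines which column segments form a bundle.

Each of the three sets has at most $30n$ elements, taken from a fixed set of size at most $2mn$. The number of choices for it is at most
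\[
\sum_{i\le 30n}\binom{2mn}{i}\le m^{30n}\Bigl(1+\frac1m\Bigr)^{2mn}\le m^{30n}e^{2n}=m^{O(n)}.
\]
We enumerate the codes by running through all row descriptions and all such triples of sets. \qed
\end{proof}

\begin{theorem}\label{thm:main}
The folded states of an $m\times n$ map with $2\le m\le n$ can be listed in $m^{O(n)}$ time. The valid orderings of a net with $p$ lines can be listed in $2^{O(p\log p)}$ time. Both algorithms are deterministic, use polynomial space, and list each ordering once.
\end{theorem}

\begin{proof}
Run through all candidate codes. Decode each one and apply the procedure of Lemma~\ref{lem:reconstruct}. Discard the candidate if a step fails, or if the resulting pairs are not the gaps of any ordering of $V$. Otherwise they are the gaps of exactly $N$ orderings, the cyclic shifts of one another. Output each of these that is valid and whose own code is the current candidate.

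Every output is valid. By Lemmas~\ref{lem:bundling} and~\ref{lem:reconstruct}, every valid ordering is output when its own code is tried, and by the last test it is output at no other time. Each candidate takes polynomial time. There are $2^{O(p\log p)}$ candidates for a net, and $m^{O(n)}$ for a map by Lemma~\ref{lem:code}. \qed
\end{proof}

\begin{corollary}
Flat foldability can be decided, and the folded states counted, in $2^{O(\sqrt N\log N)}$ time for a square map with $N$ faces, and in $2^{O(p\log p)}$ time for a polyomino of perimeter $2p$ with prescribed mountains and valleys.
\end{corollary}

\section{Lower Bounds}
\label{sec:lower}

We first show that no listing algorithm for maps has a smaller exponent, up to a constant factor. We then turn to the decision problem for nets.

\subsection{Maps}

The construction pleats part of the map so that it offers $\Omega(mn)$ pockets, and folds the rest into $\Omega(n)$ teeth that can be tucked into them.

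\begin{theorem}\label{thm:states}
For all $m\ge2$ and $n\ge6$, some $m\times n$ map has at least $m^{\lfloor n/6\rfloor}$ folded states. If also $m\le n$, the largest number of folded states of an $m\times n$ map is $m^{\Theta(n)}$.
\end{theorem}

\begin{proof}
Let $k=\lfloor n/6\rfloor$. The \emph{body} lists the faces of the first $2k$ columns row by row for $y=1,\dots,m$, with $x$ increasing in odd rows and decreasing in even rows. It consists of $mk$ consecutive pairs, each joined by an $\East$ edge. Every other column $x$ forms a \emph{block}, listed with $y$ decreasing if $x$ is odd and increasing if $x$ is even. The $m$ edges between two neighboring columns of this kind are nested, wherever their blocks are placed.

For $1\le i\le k$, let $A_i,B_i,C_i,D_i$ be the blocks of columns $2k+4i-3,\dots,2k+4i$. The $i$-th \emph{tooth} is $C_i$ followed by $B_i$. Start with the sequence
\[
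\text{body},\ A_1,D_1,\ A_2,D_2,\ \dots,\ A_k,D_k,
\]
followed by the blocks of columns $6k+1,\dots,n$. Choose any $k$ of the pairs in the body. Insert one tooth directly below each chosen pair, so that the teeth appear from bottom to top in the order $k,\dots,1$. We check that no page has a crossing.

On $\North$ and $\South$, the edges in a block join consecutive vertices. In the body, the edges between rows $y$ and $y+1$ are nested, and these families occupy disjoint intervals for different $y$ of the same parity.

On $\East$ and $\West$, the edges between two blocks that are adjacent on the spine match all vertices of an interval, so no other edge of their page crosses them. Apart from such families, $\East$ has the edges of the body, which join consecutive vertices, and the families between $B_i$ and $A_i$ and between $C_i$ and $D_i$. These are all nested, because their blocks occur in the order $C_k,B_k,\dots,C_1,B_1,A_1,D_1,\dots,A_k,D_k$.

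On $\West$, every family between two blocks joins adjacent blocks. An edge of the body spans either no vertex or exactly one tooth, and the $\West$ edges of a tooth stay inside it. The only other edges join column $2k$ to $A_1$. They are nested, since $y$ increases along the spine in column $2k$ and decreases in $A_1$.

No edge joins a tooth to the body, so the order of the endpoints of each edge does not depend on the chosen pairs. Direct every edge upward. This defines one map with at least $\binom{mk}{k}\ge m^k$ folded states. The matching upper bound follows from Theorem~\ref{thm:main}. \qed
\end{proof}

\subsection{Nets}

We reduce from \textsc{Not-All-Equal 3-Sat}, which asks for an assignment that gives every clause of three literals both a true and a false literal. The standard reduction from \textsc{3-Sat} to this problem increases the number of clauses by a constant factor. As in~\cite{ADHL17}, edges that are forced to nest copy an order from one place to another. As in~\cite{BH96}, a clause works because three objects cannot precede one another cyclically. The additional task is to keep the number of lines linear.

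\begin{theorem}\label{thm:hard}
A \textsc{3-Sat} formula with $s$ clauses can be transformed in polynomial time into a net with $O(s)$ lines that has a valid ordering if and only if the formula is satisfiable. In particular, for $0<\varepsilon<1$, deciding nets in $2^{O(p^{1-\varepsilon})}$ time would solve \textsc{3-Sat} in $2^{O(s^{1-\varepsilon})}$ time.
\end{theorem}

\begin{proof}
We may start from a \textsc{Not-All-Equal 3-Sat} formula with $s$ clauses in which every variable occurs. Fix an order of the variables. We use \emph{levels} $1,\dots,18s$. Each clause owns $18$ consecutive levels, divided into three groups of six consecutive levels, one for each of its literals.

\smallskip
\noindent\textbf{Columns.}
Each variable $x$ has five columns $\hat x,x,x',\bar x,\bar x'$, with one vertex on every level. Each clause $C$ has three columns $C^1,C^2,C^3$, with one vertex on each of its own levels. Write $a_i$ for the vertex of column $a$ on level $i$. The edge $(a_i,a_{i+1})$ is in $\North$ for odd $i$ and in $\South$ for even $i$.

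\smallskip
\noindent\textbf{Literal Gadget.}
Let $\ell$ be the $j$-th literal of $C$, and set $(a,b,c,d)=(\ell,\bar\ell,C^j,C^{j+1})$, where $C^4=C^1$. Renumber the levels of this literal as $1,\dots,6$, which preserves their parity. Add four new vertices $z,z',t,t'$ and the directed paths
\[
a_1\to z\to b_2\to d_5\to t\to c_6,
\qquad
b_1\to z'\to a_2\to c_5\to t'\to d_6.
\]
The edges of each path alternate between $\East$ and $\West$, starting with $\East$. Also add $(a_3,d_4)\in\East$ and $(b_3,c_4)\in\West$.

\smallskip
\noindent\textbf{Padding.}
So far almost every vertex is a row by itself. On each level $i$, concatenate the sequences $x'_i,x_i,\hat x_i,\bar x_i,\bar x'_i$ of all variables, in order, into one path that alternates between $\East$ and $\West$. For odd $i$, direct the four edges within each variable away from $\hat x_i$, and direct each edge between two variables toward the later one. For even $i$, use the opposite directions. Then delete the padding edges incident to the five vertices of the variable whose literal gadget uses level $i$.

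\smallskip
The pages are matchings, all lines are paths, and no row visits a column twice. So we have a net. It is acyclic, because the padding edges form paths within levels and all other edges lead toward higher levels. Each level meets at most two padding rows and eight other rows. There are five columns per variable, three per clause, and four single-vertex columns per gadget. Hence there are $O(s)$ lines.

Suppose that the net has a valid ordering. Draw the spine vertically, with $\North$ edges as semicircles on its left and $\South$ edges as semicircles on its right. The columns become disjoint curves, each rising monotonically. If the height ranges of columns $a$ and $b$ overlap, then one stays to the left of the other throughout the overlap. Write $a\prec b$ if $a$ is on the left.

Consider a literal gadget. Its paths force $a_1<b_2$ and $b_1<a_2$. So the $\North$ edges $(a_1,a_2)$ and $(b_1,b_2)$ overlap and are nested, with the outer one on the left. The same holds for $(c_5,c_6)$ and $(d_5,d_6)$. Moreover $b_2<b_3<c_4<c_5$ and $a_2<a_3<d_4<d_5$, so the $\East$ edges $(b_2,d_5)$ and $(a_2,c_5)$ are nested too. Therefore
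\[
a\prec b\iff b_2<a_2\iff c_5<d_5\iff c\prec d.
\]
Set $x$ to true exactly when $x\prec\bar x$. Then the $j$-th literal of $C$ is true exactly when $C^j\prec C^{j+1}$. The height ranges of $C^1,C^2,C^3$ overlap pairwise, so they have a common point, and $\prec$ is a linear order on these three columns. Hence the literals of $C$ are neither all true nor all false.

Conversely, take a not-all-equal assignment. Define a linear order $\prec$ on the columns of the variables and clauses as follows. First come the variables, in order. A true variable is listed as $\hat x,x,x',\bar x,\bar x'$ and a false one as $\hat x,\bar x,\bar x',x,x'$. Then come the clauses, with $C^j\prec C^{j+1}$ exactly when the $j$-th literal is true. This is possible because the three literals are not all equal. In every gadget, $a\prec b$ if and only if $c\prec d$.

Place the levels one after another on the spine, ordering odd levels by $\prec$ and even levels by its reverse. The column edges between two consecutive levels are nested, so $\North$ and $\South$ have no crossing. In each gadget, place $z,z'$ between levels $1$ and $2$, and $t,t'$ between levels $5$ and $6$. If $a\prec b$, use the order
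\[
a_1,b_1,\quad z',z,\quad b_2,a_2,\quad c_5,d_5,\quad t,t',\quad d_6,c_6,
\]
and otherwise reverse each of these six pairs. Corresponding edges of the two paths are nested, and different such pairs on one page occupy disjoint intervals. The edges $(a_3,d_4)$ and $(b_3,c_4)$ are on different pages and span no vertex of the two paths. Different gadgets occupy disjoint intervals.

No padding edge spans a vertex of a gadget, so it remains to compare the padding edges within one level. By symmetry, consider an odd level and a true variable, and omit the subscripts. One page contains the nested edges $(\hat x,\bar x)$ and $(x,x')$, and possibly an edge from $\bar x'$ to the next variable. Neither of the first two spans $\bar x'$. The other page contains the disjoint edges $(\hat x,x)$ and $(\bar x,\bar x')$, and possibly an edge from the previous variable to $x'$. Neither of the first two spans $x'$. Finally, two edges between variables are either on different pages or in disjoint intervals. All edges point upward, so the ordering is valid. \qed
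\end{proof}

\end{document}
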